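\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\Kl}{\mathsf{Kl}}
\newcommand{\Setcat}{\mathsf{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cop}{\mathrm{copy}}
\newcommand{\discard}{\mathrm{del}}
\newcommand{\newterm}[1]{\textbf{#1}}
\newcommand{\ase}[1]{=_{#1\text{-a.s.}}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}

\title{Causality, Positivity and Parity\\[2pt] in Categorical Probability}
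\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
	We give a short and self-contained proof of the theorem of Fritz, Gonda, Houghton-Larsen, Lorenzin, Perrone and Stein that every causal Markov category is positive, while the converse fails.
	The main simplification is a new counterexample, in which probabilities take only three values: \emph{zero}, \emph{odd} and \emph{positive even}.
	Both axioms can be checked in it straight from their definitions.
	We also note that no smaller semiring separates them.
\end{abstract}

\tableofcontents

\section{Introduction}

Markov categories~\cite{chojacobs,fritz} describe random processes through the operations of composing, copying and discarding.
Some familiar features of probability do not follow from these operations alone and have to be imposed as axioms.
Two of these, \emph{positivity} and \emph{causality}, were introduced by Fritz, who derived both from the existence of conditionals~\cite[Lemma~11.24 and Proposition~11.34]{fritz}.

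How the two compare was settled by Fritz, Gonda, Houghton-Larsen, Lorenzin, Perrone and Stein: \newterm{causality is strictly stronger than positivity}~\cite[Theorem~2.24]{dilations}.
Their proof first recasts each axiom in terms of dilations (Theorem~2.8 and Proposition~2.17 there).
It then turns these reformulations into algebraic criteria for Markov categories of semiring-valued kernels (Lemma~2.10 and Propositions~2.12 and~2.20).
Finally, it tests the criteria on the infinite semiring of ideals of the ring $\Z[2i]$ (Proposition~2.25).
We are not aware of any other proof.

Here we prove the same theorem without any of these six auxiliary results.
The new ingredient is the counterexample, which uses the semiring
\[
	R = \{0,1,2\}, \qquad 1 + 1 + 1 = 1,
\]
of natural numbers, where a nonzero number is remembered only up to parity.
Positivity holds because nonzero weights never add or multiply to zero.
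Causality fails because an event of weight $1+1$ hides the parity of everything that happens after it, whereas each of its two halves reveals it.

The remaining ideas are due to others.
The implication from causality to positivity rests on the idea of~\cite{dilations} to compare the two projections of a copied deterministic output; our only change is to apply the causality axiom directly, without passing through dilations.
The strategy of looking among semirings with no zero sums and no zero divisors, together with the reason why these give positivity, also comes from~\cite{dilations}.
The semiring $R$ itself is well known in algebra, where it appears as $B(3,1)$~\cite{alarconanderson,golan}.

\subsection{Summary of the paper}

\begin{itemize}
	\item Section~\ref{sec:background} fixes the notation, and Section~\ref{sec:axioms} states the two axioms.
	\item Sections~\ref{sec:implication} and~\ref{sec:counterexample} contain the whole proof of Theorem~\ref{thm:main}: first the implication, then the counterexample (Proposition~\ref{prop:counterexample}).
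	\item Section~\ref{sec:further} is not needed for the proof.
		It shows that the counterexample is representable, like that of~\cite{dilations}, and relatively positive, and that its semiring is as small as possible.
\end{itemize}

\subsubsection*{Prerequisites for reading}

Only the language of symmetric monoidal categories and matrix multiplication are needed.
We suppress associators and unitors, and write $gf$ for $g \circ f$.

\subsection{Markov categories and semiring-valued kernels}
\label{sec:background}

\begin{definition}[\cite{fritz}]
	A \newterm{Markov category} is a symmetric monoidal category with terminal unit $I$, in which each object $X$ carries a commutative comonoid structure $\cop_X \colon X \to X \otimes X$, $\discard_X \colon X \to I$, such that
	\[
		\cop_{X \otimes Y} = (\id_X \otimes \mathrm{swap}_{X,Y} \otimes \id_Y)(\cop_X \otimes \cop_Y).
	\]
\end{definition}

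For $u \colon A \to X$ and $v \colon A \to Y$, we abbreviate
\[
	\pair{u}{v} \coloneqq (u \otimes v) \, \cop_A \colon A \to X \otimes Y.
\]
The \newterm{projections} out of a tensor product are $\pi_1 \coloneqq \id \otimes \discard$ and $\pi_2 \coloneqq \discard \otimes \id$.
The following rules are immediate from the axioms:
\begin{equation}\label{eq:rules}
	(s \otimes t)\pair{u}{v} = \pair{su}{tv}, \qquad
	\pi_i \pair{u_1}{u_2} = u_i, \qquad
	\pair{\pi_1}{\pi_2} = \id .
\end{equation}

\begin{definition}[{\cite[Definitions~10.1 and~13.1]{fritz}}]
	A morphism $d \colon A \to X$ is \newterm{deterministic} if $\cop_X \, d = \pair{d}{d}$.
	Given $p \colon A \to X$, two morphisms $h_1, h_2 \colon X \to Y$ are \newterm{$p$-almost surely equal}, written $h_1 \ase{p} h_2$, if
	\[
		\pair{h_1}{\id_X} \, p = \pair{h_2}{\id_X} \, p .
	\]
\end{definition}

By the first rule in~\eqref{eq:rules}, we have
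\begin{equation}\label{eq:det}
	\pair{u}{v} \, d = \pair{ud}{vd} \qquad \text{for deterministic } d.
\end{equation}
The formula for $\cop_{X \otimes Y}$ shows that projections are deterministic (by counitality) and that copy maps are deterministic (by coassociativity and commutativity).

\begin{example}[Semiring-valued kernels {\cite[Example~3.3]{representable}}]
	Let $S$ be a commutative semiring.
	The objects of $\Kl(D_S)$ are sets.
	A morphism $f \colon A \to X$ is a matrix with entries $f(x|a) \in S$ in which each column $f(\,\cdot\,|a)$ has finitely many nonzero entries and sums to $1$.
	Composition is the matrix product, the tensor product is the cartesian product of sets and the Kronecker product of matrices, and $\cop_X$ is the matrix of the diagonal map $X \to X \times X$.

	This is a Markov category.
	Indeed, both products of matrices preserve normalization, and commutativity of $S$ gives the interchange law and the naturality of the swap.
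	Normalization makes the singleton terminal.
	All structure morphisms are matrices of functions, so the remaining axioms are inherited from $\Setcat$.

	In components, we have
	\begin{equation}\label{eq:components}
		\pair{u}{v}(x,y|a) = u(x|a) \, v(y|a), \qquad
		\bigl(\pair{h}{\id} \, p\bigr)(y,x|a) = h(y|x) \, p(x|a).
	\end{equation}
\end{example}

\section{Causality and positivity of Markov categories}

\subsection{The two axioms}
\label{sec:axioms}

In both definitions, $f \colon A \to W$ and $g \colon W \to X$ range over all composable pairs of morphisms.

\begin{definition}[{\cite[Definition~11.22]{fritz}}]
	A Markov category is \newterm{positive} if, whenever $gf$ is deterministic,
	\begin{equation}\label{eq:positivity}
		\pair{g}{\id_W} \, f = \pair{gf}{f}.
	\end{equation}
\end{definition}

\begin{definition}[{\cite[Definition~11.31]{fritz}}]
	A Markov category is \newterm{causal} if, for all $h_1, h_2 \colon X \to Y$,
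	\begin{equation}\label{eq:causality}
		h_1 \ase{gf} h_2 \quad \implies \quad \pair{h_1}{\id_X} \, g \ase{f} \pair{h_2}{\id_X} \, g .
	\end{equation}
\end{definition}

Discarding the output $X$ in the conclusion of~\eqref{eq:causality} shows that every causal Markov category satisfies
\begin{equation}\label{eq:pullback}
	h_1 \ase{gf} h_2 \quad \implies \quad h_1 g \ase{f} h_2 g .
\end{equation}
We will deduce positivity from~\eqref{eq:pullback}, and it is also~\eqref{eq:pullback} that fails in the counterexample.

\subsection{Causality implies positivity}
\label{sec:implication}

\begin{theorem}[{\cite[Theorem~2.24]{dilations}}]\label{thm:main}
	Every causal Markov category is positive, but not every positive Markov category is causal.
\end{theorem}

\begin{proof}
	In a causal Markov category, let $f \colon A \to W$ and $g \colon W \to X$ have deterministic composite $d \coloneqq gf$.
	Put
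	\[
		F \coloneqq \pair{d}{f} \colon A \to X \otimes W, \qquad
		G \coloneqq \id_X \otimes g \colon X \otimes W \to X \otimes X,
	\]
	so that $GF = \pair{d}{d} = \cop_X \, d$.
	By~\eqref{eq:det} and~\eqref{eq:rules}, the morphism $\pair{\pi_i}{\id} \, \cop_X = \pair{\id_X}{\cop_X}$ does not depend on $i$.
	Hence $\pi_1 \ase{GF} \pi_2$.

	Since $\pi_1 G = \pi_1$ and $\pi_2 G = g \pi_2$, Implication~\eqref{eq:pullback} applied to $F$ and $G$ gives
	\[
		\pair{\pi_1}{\id} \, F = \pair{g \pi_2}{\id} \, F .
	\]
	Composing with $\id_X \otimes \pi_2$ yields the second step in
	\[
		\pair{gf}{f}
		= \pair{\pi_1}{\pi_2} \, F
		= \pair{g \pi_2}{\pi_2} \, F
		= \pair{g}{\id_W} \, \pi_2 F
		= \pair{g}{\id_W} \, f,
	\]
	where the other steps are~\eqref{eq:rules} and~\eqref{eq:det}.
	This is~\eqref{eq:positivity}.

	The second claim is Proposition~\ref{prop:counterexample} below.
\end{proof}

\subsection{A counterexample with three probabilities}
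\label{sec:counterexample}

Sort the natural numbers into three classes: zero, the odd numbers, and the positive even numbers.
The class of a sum or product depends only on the classes of its arguments.
The classes therefore form a commutative semiring $R = \{0,1,2\}$, a quotient of $\N$, in which
\[
	1 + 1 = 2, \qquad 1 + 2 = 1, \qquad 2 + 2 = 2 \cdot 2 = 2 .
\]
As the class of $0$ contains no other number, $R$ inherits the following from $\N$:
\begin{equation}\label{eq:zero}
	r + s = 0 \implies r = s = 0, \qquad\quad
	rs = 0 \implies r = 0 \text{ or } s = 0 .
\end{equation}

\begin{proposition}\label{prop:counterexample}
	For this semiring $R$, the Markov category $\Kl(D_R)$ is
	\begin{enumerate}
		\item\label{it:positive} positive, but
		\item\label{it:notcausal} not causal.
	\end{enumerate}
\end{proposition}

\begin{proof}
	\begin{enumerate}
		\item Let $d \coloneqq gf$ be deterministic and fix $a \in A$.
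			By~\eqref{eq:components}, we must show that
			\begin{equation}\label{eq:goal}
				g(x|w) \, f(w|a) = d(x|a) \, f(w|a) \qquad \text{for all } x \text{ and } w.
			\end{equation}
			By normalization, there is an $x_0$ with $d(x_0|a) \neq 0$.
			For $x \neq x_0$, determinism gives $d(x|a) \, d(x_0|a) = 0$, so that by~\eqref{eq:zero},
			\[
				0 = d(x|a) = \sum_w g(x|w) \, f(w|a).
			\]
			By~\eqref{eq:zero} again, every summand is zero.
			Thus both sides of~\eqref{eq:goal} vanish for $x \neq x_0$.
			Each side sums over $x$ to $f(w|a)$, so both equal $f(w|a)$ at $x = x_0$.

		\item Let $A$, $W$, $X$ and $Y$ have one, three, two and two elements respectively, and take
			\begin{equation}\label{eq:witness}
				f = \begin{pmatrix} 1 \\ 1 \\ 1 \end{pmatrix}, \quad
				g = \begin{pmatrix} 1 & 1 & 0 \\ 0 & 0 & 1 \end{pmatrix}, \quad
				h_1 = \begin{pmatrix} 1 & 0 \\ 2 & 1 \end{pmatrix}, \quad
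				h_2 = \begin{pmatrix} 2 & 0 \\ 1 & 1 \end{pmatrix}.
			\end{equation}
			All column sums are odd, so these are morphisms.
			We have $gf = \left(\begin{smallmatrix} 2 \\ 1 \end{smallmatrix}\right)$.
			By~\eqref{eq:components}, the entries of $\pair{h_i}{\id} \, gf$ are those of $h_i$ with the first column multiplied by $2$.
			The result is $\left(\begin{smallmatrix} 2 & 0 \\ 2 & 1 \end{smallmatrix}\right)$ for both $i$, and hence $h_1 \ase{gf} h_2$.

			On the other hand, all entries of $f$ are $1$, so $f$-almost sure equality is just equality.
			The top left entries of $h_1 g$ and $h_2 g$ are $1$ and $2$, so~\eqref{eq:pullback} fails.
			\qedhere
	\end{enumerate}
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Further properties of the counterexample}
\label{sec:further}

\begin{remark}[Representability]
	A Markov category is \newterm{representable} if the inclusion of its subcategory of deterministic morphisms has a right adjoint~\cite[Definition~3.10]{representable}.
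	The proof of Proposition~\ref{prop:counterexample}\ref{it:positive} shows that each column of a deterministic morphism has a single nonzero entry, which must be $1$.
	The deterministic morphisms of $\Kl(D_R)$ are therefore exactly the functions.
	The required right adjoint is the usual Kleisli adjoint, which sends $X$ to the set $D_R X$ of normalized columns indexed by $X$.
	So our counterexample is representable, as is the one in~\cite[Proposition~2.25]{dilations}.
\end{remark}

\begin{remark}[Relative positivity]
	A Markov category is \newterm{relatively positive}~\cite[Section~2.5]{dilations} if, for every $p \colon T \to A$ and with $d \coloneqq gf$,
	\[
		\cop_X \, d \ase{p} \pair{d}{d} \quad \implies \quad \pair{g}{\id_W} \, f \ase{p} \pair{d}{f}.
	\]
	This stronger axiom also holds in $\Kl(D_R)$.
	We need~\eqref{eq:goal} with both sides multiplied by $p(a|t)$, which is trivial if $p(a|t) = 0$.
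	Otherwise, the hypothesis and~\eqref{eq:zero} give $d(x|a) \, d(x'|a) = 0$ for $x \neq x'$.
	That is all that the proof of~\eqref{eq:goal} used about determinism.
\end{remark}

\begin{remark}[Three values are necessary]
	If a commutative semiring $S$ has at most two elements and $\Kl(D_S)$ is positive, then $\Kl(D_S)$ is causal.
	For $S = \{0\}$, all parallel morphisms are equal.
	For $S = \{0,1\}$, there are two cases.
	\begin{itemize}
		\item If $1 + 1 = 0$, then $S = \F_2$.
			The matrices $f$ and $g$ of~\eqref{eq:witness} are morphisms with deterministic composite $\left(\begin{smallmatrix} 0 \\ 1 \end{smallmatrix}\right)$.
			At the first elements of $X$ and $W$, Equation~\eqref{eq:goal} reads $1 = 0$, so positivity fails.
		\item If $1 + 1 = 1$, then causality holds.
			The conclusion of~\eqref{eq:causality} says that $h_i(y|x) \, g(x|w) \, f(w|a)$ does not depend on $i$.
			This is trivial if $g(x|w) \, f(w|a) = 0$.
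			Otherwise $(gf)(x|a) = 1$, and the hypothesis gives $h_1(y|x) = h_2(y|x)$.
	\end{itemize}
\end{remark}

\begin{remark}[Adjoining a zero to a ring]
	The subset $\{1,2\} \subseteq R$ is a copy of $\F_2$, with $2$ in the role of its zero.
	Thus $R$ arises from $\F_2$ by the standard operation of adjoining a new zero element~\cite{golan}.
	Doing so restores positivity, because weights that cancel can no longer be confused with weights that are absent.
	It does not restore causality, because multiplication by the old zero still destroys information.

	Any nonzero commutative ring $K$ can replace $\F_2$ here.
	The semiring $K \sqcup \{0\}$ satisfies~\eqref{eq:zero}, so the proof of Proposition~\ref{prop:counterexample}\ref{it:positive} is unchanged.
	For part~\ref{it:notcausal}, replace each $2$ in~\eqref{eq:witness} by the old zero $0_K$, and the middle entry of $f$ by $-1$.
	The two sides of the conclusion of~\eqref{eq:pullback} then still differ at the first element of $W$.
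\end{remark}

\end{document}
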